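# A short proof of Korhonen's extension of Picard's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau(z)=z+\alpha_{n-1}z^{1-1/n}+\dots+\alpha_0$. Korhonen proved that a meromorphic function $f$ of hyper-order less than $1/n^2$ satisfies $f\circ\tau\equiv f$ if three of its values have forward invariant pre-images under $\tau$. We give a one-page proof based on Harnack's inequality. It needs no logarithmic difference lemma, no second main theorem and no exceptional sets. It works under the weaker hypothesis $\liminf_{r\to\infty} r^{-1/n}\log T(r,f)=0$. We also clarify the role of the branches of $\tau$.

## 1. Introduction

Fix $n\ge1$ and $\alpha_0,\dots,\alpha_{n-1}\in\mathbb C$, and put
$$\tau(z)=z+\alpha_{n-1}z^{1-1/n}+\dots+\alpha_1z^{1/n}+\alpha_0,\qquad P(w)=w^n+\alpha_{n-1}w^{n-1}+\dots+\alpha_0 .$$
The values of $\tau$ at $z$ are the numbers $P(w)$ with $w^n=z$. Let $f$ be a non-constant meromorphic function in $\mathbb C$; for constant $f$ there is nothing to prove. We write $T(r,f)$ for its Nevanlinna characteristic and $\varsigma(f)=\limsup_{r\to\infty}\log\log T(r,f)/\log r$ for its hyper-order.

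The pre-image of $a\in\mathbb C\cup\{\infty\}$ is *forward invariant* if $\tau(f^{-1}(a))\subset f^{-1}(a)$, counting multiplicities. This includes omitted values. We use only the following consequence of forward invariance.

> **(I)** If $w^n$ is an $a$-point of $f$ of multiplicity $m$, then $w$ is an $a$-point of $f\circ P$ of multiplicity at least $m$.

Korhonen's theorem [7, Theorem 1.1] says that if $\varsigma(f)<1/n^2$ and three distinct values have forward invariant pre-images, then $f\circ\tau\equiv f$. It is contained in the following result.

**Theorem 1.** *Suppose that*
$$\liminf_{r\to\infty}\frac{\log T(r,f)}{r^{1/n}}=0, \tag{1}$$
*which holds in particular if $\varsigma(f)<1/n$. If three distinct values satisfy* (I), *then $f(P(w))\equiv f(w^n)$. That is, $f\circ\tau\equiv f$ for every branch of $\tau$.*

**Branches.** The abstract and introduction of [7] speak of "a fixed branch" of $\tau$. The proof in [7, §5] treats $\tau(w^n)$ as the polynomial $P(w)$ and uses invariance at every $w\in\mathbb C$, as in (I). This reading is necessary: if invariance is assumed only for one branch on a slit plane, the statement is false. Section 3 gives a counterexample and a correct one-branch theorem. For $n=1$ the two readings agree.

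**Previous results.** For translations ($n=1$), the theorem is due to Halburd and Korhonen for finite order [4, Corollary 2.7], and to Halburd, Korhonen and Tohge for $\varsigma(f)<1$ [5, Corollary 1.3]. These proofs go through a difference version of the second main theorem. That rests on the logarithmic difference lemma, found independently by Halburd and Korhonen (see [4]) and by Chiang and Feng [2].

The lemma was extended in [6], and by Zheng and Korhonen [10] to functions with $\liminf r^{-1}\log T(r,f)=0$. They note that the second main theorem extends with it, so I do not claim condition (1) as new for $n=1$.

For $n\ge2$, the only proof I know is that of [7]. It combines a Poisson–Jensen estimate involving singular integrals, two growth lemmas with exceptional sets, an asymptotic formula for $T(r,f\circ P)$, and a second main theorem for composite functions.

**What is new.**

1. The proof in Section 2 uses none of these ingredients, for any $n$. It bounds one determinant by a harmonic function and takes a mean value.
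2. For $n\ge2$, the hyper-order bound improves from $1/n^2$ to $1/n$, and the growth of $f$ need only be controlled along a sequence of radii.
3. Under invariance for a single branch, three values do not suffice in general, but $2n+1$ values do (Theorem 2).

The determinant and its divisibility property come from Cartan's method [1], in the difference form of [5, 9]. Potential-theoretic substitutes for the lemma on the logarithmic derivative were developed by Eremenko and Sodin [3], and Lewis [8] derived Picard's theorem from Harnack's inequality. No result of these papers is used below.

## 2. Proof of Theorem 1

Write $\langle v\rangle_r=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta$. Besides Jensen's formula and the first properties of $T(r,f)$, we use two textbook facts.

* If $v$ is subharmonic in $\mathbb C$, then $\langle v\rangle_r$ is non-decreasing, and in any disc $v$ is at most the Poisson integral of its boundary values.
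* *Harnack's inequality.* Let $\varepsilon>0$ and $L=1+2/\varepsilon$. If $h\ge0$ is harmonic in the open disc with centre $z$ and radius $L\rho$, then
$$|h(\zeta)-h(z)|\le\varepsilon h(z)\qquad\text{for }|\zeta-z|\le\rho. \tag{2}$$

### Set-up

A Möbius transformation of $f$ changes $T(r,f)$ by $O(1)$, so we may take the three values to be $0,\infty,-1$. Write $f=f_1/f_2$ with $f_1,f_2$ entire and without common zeros, and put $f_3=-f_1-f_2$. The zeros of $f_1,f_2,f_3$ are the pre-images of the three values, so no two $f_j$ vanish together. Put
$$u_j=\log|f_j|,\qquad u=\max_j u_j,\qquad T(r)=\langle u\rangle_r,\qquad N(r)=\sum_j\langle u_j\rangle_r .$$
Then $T$ and $N$ are non-decreasing, and $N\le3T$. Since $u=\log^+|f|+\log|f_2|+O(1)$, Jensen's formula gives $T(r)=T(r,f)+O(1)$. In particular $T(r)\to\infty$.

Fix the constants
$$\varepsilon=\frac1{4n+1},\qquad L=1+\frac2\varepsilon,\qquad A=1+\sum_k|\alpha_k|,\qquad b=LA .$$
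The function $u$ is finite and continuous. Multiplying all $f_j$ by one large constant, we may therefore assume that $u\ge0$ on $|z|\le b$.

Suppose that $f(P(w))\not\equiv f(w^n)$. Then the entire function
$$W(w)=f_1(w^n)f_2(P(w))-f_2(w^n)f_1(P(w))$$
is not identically zero. Because $f_1+f_2+f_3=0$,
$$W(w)=\pm\big(f_i(w^n)f_j(P(w))-f_j(w^n)f_i(P(w))\big)\qquad\text{for all } i\ne j. \tag{3}$$

Let $s\ge1$, and put $r=s^n$ and $R=(s+b)^n$. We bound $\langle\log|W|\rangle_s$ from both sides. The letter $C$ denotes constants independent of $s$.

### Step 1. Lower bound

Let $F=f_1f_2f_3$. By (I) and (3), the order of vanishing of $W$ at any $w$ is at least that of $F$ at $w^n$. The map $w\mapsto w^n$ is unramified away from $0$. Hence, if $m\ge0$ is the order of $F$ at $0$, the function
$$w^{(n-1)m}\,W(w)/F(w^n)$$
is entire. The circle means of its log-modulus are non-decreasing, so
$$\langle\log|W|\rangle_s\ge N(r)-\big(1-\tfrac1n\big)m\log r-C .$$
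Also $f_j(z)/z^m$ is entire for some $j$, so in the same way $m\log r\le\langle u_j\rangle_r+C\le T(r)+C$. Therefore
$$T(r)+\langle\log|W|\rangle_s\ \ge\ N(r)+\tfrac1nT(r)-C. \tag{4}$$

### Step 2. Upper bound

Let $H$ and $H_j$ be the Poisson integrals of $u$ and $u_j$ in the disc $|z|<R$, and put $p=\sum_j(H-H_j)$. Then
$$u_j\le H_j\le H,\qquad u\le H,\qquad H(0)=T(R),\qquad \sum_jH_j(0)=N(R).$$

Let $|w|=s$, $z=w^n$ and $\zeta=P(w)$. Then $|\zeta-z|\le As^{n-1}$ and $R-|z|\ge LAs^{n-1}$. So (2) applies to the harmonic function $H-H_j$, which lies between $0$ and $p$. It gives
$$u_j(\zeta)\le H_j(\zeta)\le H_j(z)+D(w),\qquad\text{where } D(w)=H(P(w))-H(w^n)+\varepsilon p(w^n). \tag{5}$$

Choose $k$ with $u_k(z)=u(z)$, and use (3) with the other two indices $i,j$. Each of the two terms of $f_k(z)W(w)$ contains each of $f_1,f_2,f_3$ exactly once, two evaluated at $z$ and one at $\zeta$. Thus $u_j\le H_j$ and (5) give
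$$u(w^n)+\log|W(w)|\ \le\ \log2+\sum_jH_j(w^n)+D(w)\qquad(|w|=s). \tag{6}$$

For $|w|\le s$ we have $|P(w)|\le r+As^{n-1}<R$. So the right side of (6) is harmonic in a neighbourhood of $|w|\le s$, and its mean over $|w|=s$ equals its value at $0$.

Since $H\ge u\ge0$ on $|z|<LA$ and $|\alpha_0|\le A$, inequality (2) gives $H(\alpha_0)-H(0)\le\varepsilon T(R)$. Hence
$$D(0)\le\varepsilon T(R)+\varepsilon\big(3T(R)-N(R)\big).$$
Averaging (6) and using $4\varepsilon=(1-\varepsilon)/n$, we obtain
$$T(r)+\langle\log|W|\rangle_s\ \le\ (1-\varepsilon)\Big(N(R)+\tfrac1nT(R)\Big)+C. \tag{7}$$

### Step 3. Iteration

The function $S(s)=N(s^n)+\frac1nT(s^n)$ is non-decreasing and unbounded. By (4) and (7), there is a constant $C_0>0$ such that $S(s)\le(1-\varepsilon)S(s+b)+C_0$ for every $s\ge1$. Equivalently,
$$S(s+b)-\frac{C_0}\varepsilon\ \ge\ \frac1{1-\varepsilon}\Big(S(s)-\frac{C_0}\varepsilon\Big).$$
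Iterate this from a point where $S>C_0/\varepsilon$. By monotonicity, there is $c>0$ with $S(s)\ge e^{cs}$ for all large $s$. Since $S(s)\le4T(s^n)=4T(s^n,f)+O(1)$ for large $s$, this contradicts (1). ∎

## 3. Complements

This section is not needed for Theorem 1.

### Sharpness of (1) for $n=1,2$

For $n\in\{1,2\}$, define an entire function $f$ by $f(w^n)=\exp(\cosh w)$, and let $P(w)=(w+\pi i)^n$. Then $f(P(w))=1/f(w^n)\not\equiv f(w^n)$. The values $0,\infty,1$ satisfy (I), and $\log T(r,f)\le r^{1/n}$. So "$=0$" in (1) cannot be replaced by "$<\infty$". I make no claim of sharpness for $n\ge3$.

### Three values do not suffice for a single branch

Let $\sqrt z$ be the principal square root on $\mathbb C\setminus(-\infty,0]$, and put
$$\tau_0(z)=z-4\sqrt z+4=(\sqrt z-2)^2,\qquad f(z)=\cosh\sqrt z .$$
The function $f$ extends to an entire function of order $1/2$, so it omits $\infty$ and $\varsigma(f)=0$.

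Put $z_k=(1+k\pi i)^2$ for $k\in\mathbb Z$. The solutions of $f=\cosh1$ are the $z_k$ with $k$ even, and those of $f=-\cosh 1$ are the $z_k$ with $k$ odd. All are simple, and none lies on the slit. Moreover
$$\tau_0(z_k)=(-1+k\pi i)^2=z_{-k}.$$
So the three values $\infty,\ \cosh1,\ -\cosh1$ have pre-images that are forward invariant under $\tau_0$. Yet $f(\tau_0(4))=1\ne\cosh 2=f(4)$.

### A theorem for a single branch

The proof in Section 2 does cover a single branch if more values are allowed. The branch may even be chosen separately at each point.

**Theorem 2.** *Assume* (1). *Suppose that $q=2n+1$ distinct values $a$ have the following property: every $a$-point of $f$ of multiplicity $m$ has at least one $n$th root that is an $a$-point of $f\circ P$ of multiplicity at least $m$. Then $f(P(w))\equiv f(w^n)$.*

*Proof.* We may take the values to be $0,\infty,a_3,\dots,a_q$. Write $f=f_1/f_2$ as before, and put $f_j=f_1-a_jf_2$ for $3\le j\le q$. Keep the definitions of Section 2, now with $j=1,\dots,q$, $F=f_1\cdots f_q$ and $\varepsilon=1/((q+1)n+1)$. Then $N\le qT$, and (3) holds with non-zero constants in place of the signs. Suppose that $W\not\equiv0$.

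Each zero $z$ of $F$ has an $n$th root $w$ at which $W$ vanishes to at least the same order. We have $\log(s/|w|)=\frac1n\log(r/|z|)$ if $z\neq0$, and $\log s=\frac1n\log r$ accounts for a zero at the origin. So Jensen's formula gives $\langle\log|W|\rangle_s\ge\frac1nN(r)-C$. Since $(1-\frac1n)N\le(1-\frac1n)qT=(q-2-\frac1n)T$, it follows that
$$(q-2)T(r)+\langle\log|W|\rangle_s\ \ge\ N(r)+\tfrac1nT(r)-C. \tag{4'}$$

For the upper bound, (5) is unchanged. At $z=w^n$, use (3) with the indices $i,j$ of the two smallest numbers among $u_1(z),\dots,u_q(z)$. Any two of $f_1,\dots,f_q$ span all the others, so each of the remaining $q-2$ indices $k$ satisfies
$$u_k(z)=\max\{u_k(z),u_i(z)\}\ge u(z)-C.$$
Multiplying $W(w)$ by these $q-2$ factors $f_k(z)$, we obtain (6) with $(q-2)u$ in place of $u$ and $C$ in place of $\log2$. Now $D(0)\le(q+1)\varepsilon T(R)-\varepsilon N(R)$ and $(q+1)\varepsilon=(1-\varepsilon)/n$. Averaging gives
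$$(q-2)T(r)+\langle\log|W|\rangle_s\ \le\ (1-\varepsilon)\Big(N(R)+\tfrac1nT(R)\Big)+C. \tag{7'}$$
Step 3, applied to (4′) and (7′) with $S(s)\le(q+1)T(s^n)$, contradicts (1). ∎
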